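# Mean Green's function and density of states of the two-dimensional Anderson model without cut-offs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta+\lambda V$ in the plane, with $V$ a white noise, no infra-red or ultra-violet cut-off, and any $\lambda>0$. We show that $4\pi$ times the density of states is the distribution function of an explicit random variable. The density of states is therefore increasing and smaller than the free one. It is holomorphic for $|\mathrm{Im}\,E|<\lambda^2/8$, is singular at two points with $\mathrm{Im}\,E=\pm\lambda^2/4$, and has an asymptotic expansion in $\lambda$. At every momentum, the rightmost singularity of the continued mean Green's function has imaginary part exactly $-\lambda^2/4$. Thus the Born value of the mass receives no correction at any coupling.

## 1 Introduction

An electron in a disordered plane is modelled by the operator
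$$H=-\Delta+\lambda V,$$
where $V$ is a Gaussian field, the basic example being white noise. Its one-particle properties are encoded in the mean Green's function $\mathbb E\,(H-z)^{-1}$, which determines the density of states $\rho$. Second order perturbation theory predicts that disorder pushes the pole of $(p^2-z)^{-1}$ into the lower half-plane by a "mass" of order $\lambda^2$. The prediction is hard to justify, because $\lambda V$ is not a small perturbation on the momenta $|p^2-E|\lesssim\lambda^2$.

Poirot [1] treated the model in which the potential acts only on momenta with $|p^2-E|\ge A\lambda^2|\log\lambda|^2$. With an ultra-violet cut-off and for small $\lambda$, he proved that the mean Green's function is analytic in $E$, decays in space and has an asymptotic expansion. The mass generated in that model is only of order $\lambda^2|\log\lambda|^{-2}$.

Later work without the infra-red cut-off stays off the real axis. It reaches $\mathrm{Im}\,z=\lambda^{2+\kappa}$ in a single cube [2] and on the lattice [3], and much smaller values on finite tori in dimension $d\ge3$ [4]. On the real axis, analyticity of $\rho$ is classical for lattice models with large disorder [5] or Cauchy disorder [6]. Bounds uniform in $\lambda$ are known for Hölder exponents up to $2/3$ of the integrated density of states [7], and for $\rho$ itself for a dense set of single-site laws [8].

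For planar white noise, the closest works are [9] and [10]. Matsuda [9] constructed the density of states measure, related its Laplace transform to the self-intersection local time of a Brownian loop, and found its Lifshitz tail. Gu, Komorowski and Ryzhik [10] represented the mean wave function by a Brownian self-intersection local time with imaginary coupling. Our starting formulas (12) and (13) are of this kind, and we do not claim them as new. The link between mean Green's functions and self-repelling polymers is old in physics [11]. Brownian scaling has also been used to write the density of states of a model of magnetic impurities as a distribution function; see [12].

In the first part of this paper we remove the ultra-violet cut-off and derive the polymer representation. In the second part we use it to determine the density of states and to locate the singularities of the mean Green's function.

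## 2 Model and results

### 2.1 The model

Let $\xi$ be an even Schwartz function on $\mathbb R^2$ with $\xi\ge0$, $\hat\xi\ge0$ and $\int\xi=1$, decaying faster than any exponential. Put $\xi_\varepsilon(x)=\varepsilon^{-2}\xi(x/\varepsilon)$, and let $V_\varepsilon$ be the centred Gaussian field with covariance $\xi_\varepsilon(x-y)$. On $L^2(\mathbb R^2)$ we consider
$$H_\varepsilon=-\Delta+\lambda V_\varepsilon+g\,c_\varepsilon,\qquad g=\frac{\lambda^2}{4\pi},\qquad c_\varepsilon=\frac1\pi\int\frac{\hat\xi(\varepsilon k)}{k^2+1}\,dk. \tag{1}$$
The counter-term $gc_\varepsilon$ only fixes the origin of energies. We write $N_\varepsilon$ for the density of states measure of $H_\varepsilon$, and we let $\varepsilon\to0$. The second order self-energy tends to $g\log(-z)$, so the Born approximation puts the pole at
$$z\simeq p^2+g\log p^2-i\lambda^2/4. \tag{2}$$

Let $B$ be the planar Brownian motion with generator $\Delta$, and $b$ its bridge from $0$ to $0$ in time $1$. We use $\mathbb E$ for the disorder and $\mathbf E$ for all other averages. For a path $w$, set
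$$J_\varepsilon(w;t)=4\pi\iint_{0<r<u<t}\xi_\varepsilon(w_u-w_r)\,dr\,du .$$
The renormalized self-intersection local times (see lemma 1) are
$$S_t=\lim_{\varepsilon\to0}\big(J_\varepsilon(B;t)-tc_\varepsilon\big),\qquad Y=\lim_{\varepsilon\to0}\big(J_\varepsilon(b;1)-c_\varepsilon\big).$$
Finally, $L$ is independent of $Y$ and has Landau's law. This is the totally skewed $1$-stable law with $\mathbf E\,e^{-tL}=e^{t\log t}$ for $\mathrm{Re}\,t\ge0$ [13].

### 2.2 Main result

**Theorem 1.** *Let $\lambda>0$.*

1. *For every $E$, $N_\varepsilon((-\infty,E])$ converges to $\int_{-\infty}^E\rho$, where*
$$\rho(E)=\frac1{4\pi}\,\mathbf P\Big(L-Y\le \frac Eg-\log g\Big). \tag{3}$$
*The function $\rho$ is strictly increasing, from $0$ to the free value $1/4\pi$.*

2. *There is a universal real constant $e_c$ with the following property. Put $E_c=g(e_c+\log g)$ and*
$$K=\big\{E_c-i\lambda^2/4+g(x+iy):\ |y|<\pi/2,\ x\le\log\cos y\big\}.$$
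*Then $\rho$ extends holomorphically to $\mathbb C\setminus(K\cup\bar K)$, and both points $E_c\pm i\lambda^2/4$ are singular. In particular $\rho$ is holomorphic in the strip $|\mathrm{Im}\,E|<\lambda^2/8$, and in no strip of half-width larger than $\lambda^2/4$.*

3. *For $E>0$ and $\lambda\to0$, we have $4\pi\rho(E)\sim1+\sum_{n\ge1}a_n(E)g^n$ to all orders, with*
$$a_n(E)=\frac{(-1)^n}{\pi\,n!}\int_0^\infty e^{-sE}s^{n-1}\,\mathrm{Im}\,\mathbf E\,(Y+\log s+i\pi)^n\,ds .$$
*In particular $a_1=-1/E$ and $a_2=(1-\log E)/E^2$.*

**Theorem 2.** *Let $\lambda>0$. For $\mathrm{Im}\,z>0$, the operator $\mathbb E(H_\varepsilon-z)^{-1}$ converges weakly to a Fourier multiplier $G(p,z)$. The polymer free energy*
$$\omega(p)=\lim_{s\to\infty}\frac1s\log\mathbf E\,e^{p\cdot B_s-gS_s}$$
*exists and is finite and convex. Put $z_p=\omega(p)-i\lambda^2/4$.*

1. *$G(p,\cdot)$ continues holomorphically to a neighbourhood of $\{\mathrm{Re}\,z\ge\omega(p)\}\setminus\{z_p\}$. For $\mathrm{Re}\,z>\omega(p)$,*
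$$G(p,z)=-\int_0^\infty e^{-s(z+i\lambda^2/4)}\;\mathbf E\,e^{p\cdot B_s-gS_s}\,ds. \tag{4}$$

2. *The point $z_p$ is singular: $-G(p,z_p+\delta)\ge1/\delta$ for all $\delta>0$. If $\omega(p)>\omega(0)$, there is $a(p)<\infty$ such that*
$$\frac1\delta\le-G(p,z_p+\delta)\le\frac{e^{a(p)}}\delta\qquad(\delta>0). \tag{5}$$
*The condition holds whenever $p^2\ge C\lambda^2$, with $C$ a universal constant.*

3. *For fixed $p\ne0$ and $\lambda\to0$, we have $\omega(p)=p^2+g\log p^2+o(g)$ and $a(p)\to0$.*

4. *For all $\sigma>0$ and $x\in\mathbb R^2$, the smoothed kernel*
$$G_\sigma(x,z)=\int e^{ip\cdot x-\sigma p^2}\,G(p,z)\,\frac{dp}{(2\pi)^2}$$
*continues holomorphically to $\mathrm{Im}\,z>-\lambda^2/8$.*

### 2.3 Comparison with the model with cut-offs

The analyticity and the asymptotic expansion of the density of states obtained in [1] now hold with neither cut-off. Analyticity holds at every real energy and every coupling, with explicit bounds on the radius from both sides. The whole mass is generated, and the imaginary part in (2) is exact.

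We do not recover the spatial decay at real energy proved in [1] for the model with cut-offs. Our statements also concern the white noise limit, not a fixed ultra-violet cut-off.

## 3 Polymer representation

### 3.1 Sketch of proof

In two dimensions, Brownian scaling turns the averaged Feynman–Kac formula into the Laplace transform of a fixed random variable, multiplied by $e^{gt\log t}$. This factor comes from the counter-term. It is the Laplace transform of a Landau variable, which gives (3).

We then continue $t$ through the upper half-plane. On the imaginary axis the factor decays exponentially, which gives analyticity. On the negative axis the interaction becomes repulsive, and the factor contributes the pure phase $e^{-i\pi g|t|}$. The Green's function is then the Laplace transform of a positive function, evaluated at $z+i\pi g$. Positivity locates the singularity.

### 3.2 Size of the self-intersections

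The next lemma is due in substance to Varadhan [14] and Le Gall [15], and to Matsuda [9] for the bridge. We give the proof for our class of mollifiers.

**Lemma 1.** *The limits $S_1$ and $Y$ exist in $L^2$ and do not depend on $\xi$. The mean $\mathbf EY$ is Euler's constant $\gamma$. There is $a_0>0$ such that, for every real $a<a_0$, the variables $e^{a(J_\varepsilon-c_\varepsilon)}$ converge in $L^1$, both for $B$ and for $b$.*

*Proof.* Let $B'$ be an independent copy of $B$, and put
$$I_\varepsilon=4\pi\int_0^1\!\!\int_0^1\xi_\varepsilon(B_r-B'_u)\,dr\,du .$$
Let $f_n$ be the density of $(B_{r_1},\dots,B_{r_n})$, integrated over $r\in[0,1]^n$. The heat kernel $p_v$ has $L^2$ norm $(8\pi v)^{-1/2}$. Ordering the times therefore gives $\|f_n\|_2\le n!\,8^{-n/2}/\Gamma(1+n/2)$. Since $n!\le2^n\Gamma(1+n/2)^2$,
$$\mathbf E I_\varepsilon^n=(4\pi)^n\langle f_n,\xi_\varepsilon^{\otimes n}*f_n\rangle\le\pi^n n!. \tag{6}$$
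In the same way $\mathbf EI_\varepsilon I_{\varepsilon'}\to(4\pi)^2\|f_2\|_2^2$, even when the two factors use different mollifiers. So $I_\varepsilon$ converges in $L^2$ to a limit independent of $\xi$. From (6), and from $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get
$$\mathbf E\,e^{a(I_\varepsilon-\mathbf EI_\varepsilon)}\le e^{2\pi^2a^2}\qquad(-\infty<a\le1/2\pi).$$

Cut the triangle $\{0<r<u<1\}$ into dyadic squares, each the product of the two halves of a dyadic interval. This writes $J_\varepsilon(B;1)-\mathbf EJ_\varepsilon(B;1)=\sum_{n\ge1}D_n$. Here $D_n$ is a sum of $2^{n-1}$ independent centred copies of $2^{-n}I_{2^{n/2}\varepsilon}$. Thus
$$\mathbf ED_n^2\le\pi^22^{-n},\qquad \mathbf E\,e^{aD_n}\le e^{\pi^2a^22^{-n}}\quad(a\le2^n/2\pi).$$
The first bound gives convergence of the sum in $L^2$ as $\varepsilon\to0$. The second, with Hölder's inequality and the weights $(\sqrt2-1)2^{-n/2}$, gives $\mathbf E\exp(a\sum_n D_n)\le e^{Ca^2}$. This holds uniformly in $\varepsilon$, for all $a$ below some positive constant.

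To compute means, put
$$m_\varepsilon(v,y)=4\pi\,(p_v*\xi_\varepsilon)(y)=\frac1\pi\int\hat\xi(\varepsilon k)e^{-vk^2}\cos(k\cdot y)\,dk .$$
It tends to $v^{-1}e^{-y^2/4v}$, and $c_\varepsilon=\int_0^\infty e^{-v}m_\varepsilon(v,0)\,dv$. Since $0\le\hat\xi\le1$,
$$0\le m_\varepsilon(v,0)\le\frac1v,\qquad 0\le m_\varepsilon(v,0)-m_\varepsilon(v,y)\le\frac{y^2}{4v^2}. \tag{7}$$
By dominated convergence,
$$\mathbf EJ_\varepsilon(B;1)-c_\varepsilon\to\int_0^\infty\big((1-v)_+-e^{-v}\big)\frac{dv}v .$$
For the bridge, $\mathbf EJ_\varepsilon(b;1)=\int_0^{1/2}m_\varepsilon(v(1-v),0)\,dv$. With $u=v(1-v)$ we find
$$\mathbf EJ_\varepsilon(b;1)-c_\varepsilon\to\int_0^\infty\Big(\frac{1_{u<1/4}}{\sqrt{1-4u}}-e^{-u}\Big)\frac{du}u=\gamma .$$
We also record that, by the change of variables $k\to\sqrt t\,k$ in (1),
$$c_{\varepsilon/\sqrt t}-c_\varepsilon\to\log t. \tag{8}$$

It remains to treat the fluctuations for the bridge. View its time interval as a circle and cut it into three equal arcs. Then $J_\varepsilon(b;1)$ is the sum of three self-interactions and three interactions between adjacent arcs. The increments of $b$ are invariant in law under rotations of the circle. On two consecutive arcs their law has density at most $3$ with respect to Wiener measure. Under Wiener measure, each of the six terms has the law of $\frac13J_{\sqrt3\varepsilon}(B;1)$ or of $\frac13I_{\sqrt3\varepsilon}$.

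Convergence in $L^2$ and uniform exponential bounds for the bridge now follow from (8) and Hölder's inequality. For both paths, the exponential bounds give uniform integrability, hence convergence in $L^1$. ∎

By Brownian scaling and (8),
$$(B_t,S_t)\overset{\rm law}{=}\big(\sqrt t\,B_1,\ t(S_1+\log t)\big). \tag{9}$$
Likewise, the renormalized local time of a bridge of duration $t$ has the law of $t(Y+\log t)$.

Given $s>0$, the paths $B^-_r=B_{s-r}-B_s$ and $B^+_r=B_{s+r}-B_s$ are independent Brownian motions. We have
$$B_{s+u}=B^+_u-B^-_s,\qquad S_{s+u}=S_s(B^-)+S_u(B^+)+I_{s,u}, \tag{10}$$
where $I_{s,u}\ge0$ is the $L^2$ limit of
$$I^\varepsilon_{s,u}=4\pi\int_0^s\!\!\int_0^u\xi_\varepsilon(B^+_{r'}-B^-_r)\,dr'\,dr .$$

**Lemma 2.** *For every $a>0$ there is $C_a$ such that, for all $s>0$,*
$$\mathbf E\,e^{-aS_s}+\mathbf E\,e^{-as(Y+\log s)}\le C_ae^{C_as}. \tag{11}$$

*Proof.* The first term is bounded for $s\le1$ by (9) and lemma 1, and it is submultiplicative by (10). For the second, drop the non-negative interaction between the two halves of the bridge. Each half has density at most $2$ with respect to Wiener measure. The Cauchy–Schwarz inequality then gives the bound $2\,\mathbf E\,e^{-2aS_{s/2}}$. ∎

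### 3.3 Removal of the ultra-violet cut-off

We use two standard results.

- Almost surely $H_\varepsilon$ is essentially self-adjoint on $C_0^\infty$, and the Feynman–Kac formula holds for $e^{-tH_\varepsilon}$. The Laplace transform of $N_\varepsilon$ is the mean of its kernel on the diagonal [16].
- Suppose that the Laplace transforms of positive measures $\mu_n$ on $\mathbb R$ have a finite limit on $(0,t_0)$. Then the limit is the Laplace transform of a unique measure $\mu$, and $e^{-tE}\mu_n\to e^{-tE}\mu$ weakly for $0<t<t_0$. This is the continuity theorem of [17], applied to the tilted measures. If the $\mu_n$ have mass $1$ and the limit tends to $1$ as $t\to0$, then $\mu$ has mass $1$ and $\mu_n\to\mu$ weakly.

Averaging the Feynman–Kac weight over $V_\varepsilon$ gives $e^{g(J_\varepsilon-tc_\varepsilon)}$. By lemma 1 and scaling, for $0<t<a_0/2g$,
$$\int e^{-tE}N_\varepsilon(dE)\longrightarrow\frac1{4\pi t}\,e^{gt\log t}\,\mathbf E\,e^{gtY}. \tag{12}$$
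Similarly, for $f\in C_0^\infty$,
$$\mathbb E\langle f,e^{-tH_\varepsilon}f\rangle\longrightarrow\int|\hat f(p)|^2F(t,p)\frac{dp}{(2\pi)^2},\qquad F(t,p)=e^{gt\log t}\,\mathbf E\,e^{i\sqrt t\,p\cdot B_1+gtS_1}. \tag{13}$$

The function $F(t,\cdot)$ is bounded and continuous, and $F\to1$ as $t\to0$. So the mean spectral measure of $f$ converges weakly. Next let $|\hat f|^2$ concentrate at $p$, with $\|f\|=1$, and apply the continuity theorem again. This yields probability measures $A(p,dE)$, weakly continuous in $p$, with Laplace transform $F(\cdot,p)$.

By uniqueness, the limiting spectral measure of $f$ is $\int|\hat f(p)|^2A(p,\cdot)\,dp/(2\pi)^2$. Polarization and the bound $\|(H_\varepsilon-z)^{-1}\|\le1/\mathrm{Im}\,z$ give the weak convergence stated in theorem 2, with
$$G(p,z)=\int\frac{A(p,dE)}{E-z}.$$
Both $F(t,p)$ and $\int e^{-tE}A(p,dE)$ are holomorphic for small $\mathrm{Re}\,t>0$ and continuous up to the imaginary axis. Hence, for $\tau>0$ and $\mathrm{Im}\,z>0$,
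$$F(i\tau,p)=\int e^{-i\tau E}A(p,dE),\qquad G(p,z)=i\int_0^\infty e^{i\tau z}F(i\tau,p)\,d\tau. \tag{14}$$

Formulas (9), (12) and (13) also give the dependence on the coupling:
$$\rho_g(E)=\rho_1\Big(\frac Eg-\log g\Big),\qquad G_g(p,z)=\frac1g\,G_1\Big(\frac p{\sqrt g},\frac zg-\log g\Big),\qquad \omega_g(p)=g\Big(\omega_1\Big(\frac p{\sqrt g}\Big)+\log g\Big). \tag{15}$$
**From now on $g=1$**, except in section 4.3. Thus $\lambda^2/4=\pi$.

### 3.4 Rotation of the time contour

For $\mathrm{Re}\,w\ge0$ define, with principal branches,
$$Z(w)=e^{-w\log w}\,\mathbf E\,e^{-wY},\qquad Z_p(w)=e^{-w\log w}\,\mathbf E\,e^{\sqrt w\,p\cdot B_1-wS_1}.$$
By lemma 1, these functions are continuous on the closed half-plane and holomorphic inside. They are positive for $w=s>0$, and $Z_p(s)=\mathbf E\,e^{p\cdot B_s-S_s}$.

Let $w=se^{-i\beta}$ with $|\beta|<\pi/2$. Then $\mathrm{Re}(w\log w)=s(\cos\beta\log s-\beta\sin\beta)$. Taking the modulus inside the expectation gives
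$$|Z(w)|\le e^{s\kappa(\beta)}Z(s\cos\beta),\qquad |Z_p(w)|\le e^{s\kappa(\beta)}Z_{p_\beta}(s\cos\beta), \tag{16}$$
where
$$\kappa(\beta)=\cos\beta\,\log\cos\beta+\beta\sin\beta,\qquad p_\beta=\frac{\cos(\beta/2)}{\sqrt{\cos\beta}}\;p .$$
By Cauchy–Schwarz, $Z_q(u)\le e^{2uq^2}(\mathbf E\,e^{-2S_u})^{1/2}$. With (11), this shows that $Z$ and $Z_p$ are bounded by $Ce^{C|w|}$ on the closed half-plane.

**Lemma 3.** *Let $\Phi$ be $Z$ or $Z_p$. For $-\pi/2<\beta\le\pi/2$, let $h(\beta)$ be a real number such that $\int_0^\infty e^{-h's}|\Phi(se^{-i\beta})|\,ds<\infty$ for all $h'>h(\beta)$. Then the integrals*
$$\int_0^{e^{-i\beta}\infty}e^{-w\zeta}\,\Phi(w)\,dw$$
*define a single holomorphic function on the union of the half-planes $\Pi_\beta=\{\zeta:\mathrm{Re}(e^{-i\beta}\zeta)>h(\beta)\}$.*

*Proof.* Take $\beta<\beta'$, so that $\beta'-\beta<\pi$. Let $\zeta$ be near $re^{i(\beta+\beta')/2}$ with $r$ large. The integrand then decays exponentially in the sector between the two rays, so the two integrals agree by Cauchy's theorem. Since $\Pi_\beta\cap\Pi_{\beta'}$ is convex, they agree on all of it. ∎

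## 4 The density of states

### 4.1 Proof of the formula

Put $X=L-Y$. For small $t>0$,
$$\int e^{-tE}\,\mathbf P(X\le E)\,dE=\frac1t\,\mathbf E\,e^{-tX}=\frac1t\,e^{t\log t}\,\mathbf E\,e^{tY}.$$
Comparison with (12) and the continuity theorem prove (3) and the stated convergence.

For $\tau>0$,
$$\mathbf E\,e^{-i\tau X}=e^{i\tau\log\tau-\pi\tau/2}\,\mathbf E\,e^{i\tau Y}=e^{-i\pi w}Z(w),\qquad w=-i\tau. \tag{17}$$
The modulus is at most $e^{-\pi\tau/2}$, so $X$ has a real analytic density. The function $\rho$ is thus analytic, non-decreasing and not constant. Hence it is strictly increasing. This proves part 1 of theorem 1.

### 4.2 Location of the singularities

Let $e_c$ be the abscissa of convergence of $\int_0^\infty e^{-ms}Z(s)\,ds$.

**Lemma 4.** *The number $e_c$ is finite.*

*Proof.* The upper bound is (11). For the lower bound we force the loop to follow a large circle.

Let $b^s$ be the bridge of duration $s$. Identify $\mathbb R^2$ with $\mathbb C$ and put $\phi(r)=\frac s2(e^{2\pi ir/s}-1)$. The Cameron–Martin formula and Jensen's inequality give
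$$\log\mathbf E\,e^{-J_\varepsilon(b^s;s)}\ge-\mathbf EJ_\varepsilon(b^s+\phi;s)-\frac14\int_0^s|\dot\phi|^2,$$
and the last term equals $\pi^2s/4$.

At time separation $v$, the increment of $b^s$ has density $p_{v'}$ with $v'=v(1-v/s)$. The increment of $\phi$ has length $y_v=s\sin(\pi v/s)$. For $v\le s/2$ we have $y_v\ge2v$, hence $y_v^2/4v'\ge v$. We now use the positivity in (7), Fatou's lemma and the identity $(s-v)/v'=s/v$:
$$\liminf_{\varepsilon\to0}\,\mathbf E\big[J_\varepsilon(b^s;s)-J_\varepsilon(b^s+\phi;s)\big]\ge s\int_0^{s/2}\frac{1-e^{-v}}v\,dv\ge s\log\frac s2 .$$
Since $\mathbf EJ_\varepsilon(b^s;s)-sc_\varepsilon\to s(\gamma+\log s)$, we obtain $Z(s)\ge e^{-s(\gamma+\log2+\pi^2/4)}$. ∎

Let $R(z)=\mathbf E\,(X-z)^{-1}$ for $\mathrm{Im}\,z>0$. By (17),
$$R(z)=-\int_0^{-i\infty}e^{-w\zeta}Z(w)\,dw,\qquad\zeta=z+i\pi .$$
By (16) and (17), lemma 3 applies with $h(\beta)=e_c\cos\beta+\kappa(\beta)$ and $h(\pi/2)=\pi/2$. Write $\zeta=e_c+x+iy$. For $|\beta|<\pi/2$, the condition $\zeta\in\Pi_\beta$ reads
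$$\cos\beta\,(x-\log\cos\beta)+\sin\beta\,(y-\beta)>0 .$$
If $|y|<\pi/2$ and $x>\log\cos y$, it holds with $\beta=y$. If $\pm y\ge\pi/2$, it holds for $\beta$ close to $\pm\pi/2$. So $R$ continues holomorphically to $\mathbb C\setminus K$.

For $\beta=0$ we have
$$R(z)=-\int_0^\infty e^{-s(z+i\pi)}Z(s)\,ds\qquad(\mathrm{Re}\,z>e_c). \tag{18}$$
The Laplace transform of a non-negative function is singular at its abscissa of convergence [18, Chapter II]. Hence $R$ is singular at $e_c-i\pi$.

Stieltjes inversion gives, for real $E$,
$$4\pi\rho'(E)=\frac1{2\pi i}\Big(R(E)-\overline{R(\bar E)}\Big). \tag{19}$$
The right side is holomorphic on $\mathbb C\setminus(K\cup\bar K)$. This set is simply connected, because $K$ and $\bar K$ are closed, convex and unbounded, and they are disjoint. So $\rho$ extends to it as well.

Near $e_c-i\pi$ the second term of (19) is holomorphic and the first is singular. Thus $\rho$ is singular there, and by reflection also at $e_c+i\pi$. Since $K\subset\{\mathrm{Im}\,z<-\pi/2\}$, part 2 follows.

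### 4.3 Asymptotic expansion

By (18) and (19), for $E>e_c$,
$$4\pi\rho'(E)=\frac1\pi\int_0^\infty e^{-sE}\sin(\pi s)\,Z(s)\,ds .$$
Integrate from $E$ to $\infty$ and restore $g$ with (15). For $E>E_c$ this gives
$$4\pi\rho(E)=1+\frac1\pi\int_0^\infty e^{-sE}\;\mathrm{Im}\,\mathbf E\,e^{-gsU_s}\,\frac{ds}s,\qquad U_s=Y+\log s+i\pi. \tag{20}$$
Since $E_c\to0$ as $g\to0$, formula (20) applies to any fixed $E>0$ when $g$ is small.

Expand the exponential in $g$. The Taylor remainder of order $n\ge1$ is at most
$$\frac{(gs)^n}{n!}\,|U_s|^n\max\big(1,e^{-gs\,\mathrm{Re}\,U_s}\big).$$
For $g\le1$, (11) at time $gs$ gives $\mathbf E\,e^{-2gs\,\mathrm{Re}\,U_s}\le Ce^{Cgs}$. By Cauchy–Schwarz, the remainder in (20) is then bounded, for small $g$, by
$$C_n\,g^n\int_0^\infty e^{-sE/2}s^{n-1}(1+|\log s|)^n\,ds .$$
This proves the expansion. The values of $a_1$ and $a_2$ follow from $\mathbf EY=\gamma$ and
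$$\int_0^\infty se^{-sE}\log s\,ds=\frac{1-\gamma-\log E}{E^2}.$$
Theorem 1 is proved. ∎

## 5 The mean Green's function

### 5.1 The free energy

By (10), $Z_p(s+u)\le Z_p(s)Z_p(u)$. Therefore $\omega(p)$ exists in $[-\infty,\infty)$, and
$$Z_p(s)\ge e^{s\omega(p)}\qquad(s>0). \tag{21}$$
It is convex by Hölder's inequality.

Write $Z_p(s)=e^{sp^2}\,\mathbf E_p\,e^{-S_s}$, where $B$ has drift $2p$ under $\mathbf E_p$. For $p\ne0$, (7) and dominated convergence give
$$\mathbf E_pS_s=\int_0^\infty\big((s-v)_+e^{-p^2v}-se^{-v}\big)\frac{dv}v=-s\log p^2-r,\qquad 0\le r\le p^{-2}. \tag{22}$$
Jensen's inequality yields
$$\omega(p)\ge p^2+\log p^2. \tag{23}$$
Since $2\omega(p)\le\omega(0)+\omega(2p)$, the value $\omega(0)$ is finite too. So $\omega$ is finite and convex, hence locally Lipschitz. By (23), $\omega(p)>\omega(0)$ for all large $|p|$.

For an upper bound, fix $T>0$ and take $s=T/p^2$. Under $\mathbf E_p$, the variable $S_s-s\log s$ has the law of $sS_1$ for a drift of length $2\sqrt T$. Lemma 1 and Cauchy–Schwarz then give
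$$\log\mathbf E_p\,e^{-S_s}=-\mathbf E_pS_s+O_T(s^2).$$
With (21) and (22),
$$\omega(p)\le p^2+\log p^2+\frac1T+O_T(p^{-2}).$$
Thus $\omega(p)=p^2+\log p^2+o(1)$ as $|p|\to\infty$. By (15), this is the first claim of part 3 of theorem 2.

### 5.2 Analytic continuation

The symmetry $B\to-B$ gives $F(i\tau,p)=e^{-i\pi w}Z_p(w)$ at $w=-i\tau$. So (14) becomes
$$G(p,z)=-\int_0^{-i\infty}e^{-w\zeta}Z_p(w)\,dw,\qquad\zeta=z+i\pi .$$
We apply lemma 3. Since $|F(i\tau,p)|\le1$, we may take $h(\pi/2)=\pi$. By (16) we may take $h(\beta)=\omega(p_\beta)\cos\beta+\kappa(\beta)$ for $|\beta|<\pi/2$.

The choice $\beta=0$ gives (4). Since $\omega$ is locally Lipschitz, $h(\beta)=\omega(p)\cos\beta+O(\beta^2)$ near $\beta=0$. A point $\zeta=\omega(p)+iy$ with $y\ne0$ satisfies
$$\mathrm{Re}(e^{-i\beta}\zeta)=\omega(p)\cos\beta+y\sin\beta .$$
It therefore lies in $\Pi_\beta$ when $\beta$ is small and has the sign of $y$. This proves part 1.

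### 5.3 Order of the singularity

For real $m>\omega(p)$, put
$$\chi(m)=-G(p,m-i\pi)=\int_0^\infty e^{-ms}Z_p(s)\,ds .$$
By (21), $\chi(m)\ge1/(m-\omega(p))$. This is the lower bound in part 2.

For the upper bound we adapt the bubble inequality for self-avoiding walks [19, Section 1.5]. We use the fact that the tilts of two walks cancel in the bubble, which Hutchcroft exploited in another setting [20].

Define the measures
$$\nu_r(dy)=\mathbf E\big[e^{-S_r};B_r\in dy\big],\qquad C_m=\int_0^\infty e^{-mr}\nu_r\,dr .$$

**Lemma 5.** *For $m>\omega(0)$, the measure $C_m$ has a density in $L^2$. Its norm decreases to $0$ as $m\to\infty$.*

*Proof.* For $r\le1$, Cauchy–Schwarz and (11) give $|\nu_r(f)|\le Cr^{-1/2}\|f\|_2$. Thus $\|\nu_r\|_2\le Cr^{-1/2}$. For $r>1$, (10) gives $\nu_r\le\nu_1*\nu_{r-1}$, so $\|\nu_r\|_2\le C\,Z_0(r-1)$. Integrate in $r$ and use dominated convergence. ∎

Assume now that $\omega(p)>\omega(0)$, and set
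$$a=a(p)=4\pi\,\|C_{\omega(p)}\|_2^2,\qquad W^\pm_u=\exp\big(\pm p\cdot B^\pm_u-S_u(B^\pm)\big).$$
Both weights have mean $Z_p(u)$. By (10),
$$-\chi'(m)=\iint e^{-m(s+u)}Z_p(s+u)\,ds\,du=\iint e^{-m(s+u)}\,\mathbf E\big[W^-_sW^+_u\,e^{-I_{s,u}}\big]\,ds\,du. \tag{24}$$

We estimate the mean of $I_{s,u}$ under this weight. Cut the path $B^\pm$ at a time $r<u$, and drop the interaction between the two pieces. For $f\ge0$ this gives
$$\int_0^\infty e^{-mu}\,\mathbf E\Big[W^\pm_u\int_0^uf(B^\pm_r)\,dr\Big]du\le\chi(m)\int f(y)\,e^{\pm p\cdot y}\,C_m(y)\,dy .$$
The two paths are independent, so
$$\iint e^{-m(s+u)}\,\mathbf E\big[W^-_sW^+_uI^\varepsilon_{s,u}\big]\,ds\,du\le4\pi\chi^2\iint\xi_\varepsilon(y-y')\,e^{p\cdot(y-y')}\,C_m(y)C_m(y')\,dy\,dy' .$$
By Young's inequality, the right side is at most $a\chi^2\int\xi_\varepsilon(y)e^{p\cdot y}dy$. This tends to $a\chi^2$. By Fatou's lemma, the left side with $I_{s,u}$ in place of $I^\varepsilon_{s,u}$ is at most $a\chi^2$.

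Insert the inequality $e^{-x}\ge e^{-a}(1+a-x)$ in (24). We get $-\chi'\ge e^{-a}\chi^2$, that is, $(1/\chi)'\ge e^{-a}$. Integrating from $\omega(p)$ gives
$$\chi(m)\le\frac{e^a}{m-\omega(p)} .$$
This proves (5). By lemma 5 and (23), $a(p)\to0$ as $|p|\to\infty$. With the scaling (15), parts 2 and 3 are complete.

### 5.4 The kernel in position space

Fix $\tau>0$ and a unit vector $e$. By (13), the function $k\mapsto F(i\tau,ke)$ is entire and bounded by $e^{\tau|k|^2}$. Two better bounds hold on the sides of the sector $-\pi/4\le\arg k\le0$.

- For $k>0$, its modulus is at most $1$ by (14).
- For $\arg k=-\pi/4$, the exponent under $\mathbf E$ in (13) is purely imaginary. The modulus is then at most $e^{-\pi\tau/2}$.

Thus $k^{2i\tau}F(i\tau,ke)$ is bounded by $1$ on both sides. It has growth of order $2$, and the sector has opening $\pi/4$. The Phragmén–Lindelöf principle gives
$$|F(i\tau,e^{-i\theta}q)|\le e^{-2\theta\tau}\qquad(q\in\mathbb R^2,\ 0\le\theta\le\pi/4).$$

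For $\theta<\pi/4$, pass to polar coordinates and rotate the radial contour by $e^{-i\theta}$. The Gaussian factor justifies the rotation, and we obtain
$$\Big|\int e^{ip\cdot x-\sigma p^2}F(i\tau,p)\,dp\Big|\le e^{-2\theta\tau}\int e^{\,q\cdot x\sin\theta-\sigma q^2\cos2\theta}\,dq .$$
By (14), $G_\sigma(x,\cdot)$ continues holomorphically to $\mathrm{Im}\,z>-2\theta$. Letting $\theta\to\pi/4$ proves part 4, and with it theorem 2. ∎

## 6 Conclusion

For planar white noise, the momenta $|p^2-E|\lesssim\lambda^2$ that were cut off in [1] can be included without any expansion. The density of states is a distribution function, and the mean Green's function is a polymer susceptibility evaluated at $z+i\lambda^2/4$.

We have not shown that $z_p$ is an isolated pole, although (5) gives it the size of a simple pole. The maximal strip of analyticity of $\rho$ has a half-width between $\lambda^2/8$ and $\lambda^2/4$, and we expect the upper value to be the true one. Spatial decay at real energy would require control of $G(p,E)$ for $E<\omega(p)$, where (4) no longer converges.
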